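\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle_f}

\begin{document}
\title{Scaling law of the parity-broken Rabi ground state at arbitrary qubit frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground-state population inversion of the biased Rabi model is known to
follow a simple scaling curve when the tunneling $\Delta$ is much smaller than
the field frequency $\omega$. We prove a closed-form scaling law with no
restriction on $\Delta/\omega$. Its relative error is $O(1/N)$, where a single
parameter $N$ measures the barrier between the two symmetry-broken states. The
bound is uniform from the deep-strong-coupling limit to the edge of the
critical window of the superradiant transition, and for all biases up to
$\omega/2$. With two renormalized constants, the crossover is reproduced up to
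an exponentially small error. We also obtain the tunnel splitting with its
prefactor, and a necessary and sufficient condition for the earlier formula to
hold at large $N$. Outside that range the scaling invariance survives, with a
different height and steepness.
\end{abstract}
\maketitle

A two-level system coupled to one bosonic mode is described by the Rabi model
\cite{rabi}, or by the Jaynes-Cummings (JC) model \cite{jc} if the
counter-rotating terms are dropped. At strong coupling the two lowest Rabi
levels have opposite parity and are almost degenerate, so a minute bias
polarizes the spin. Liu \emph{et al.} \cite{liu} observed that the polarization
curves for different biases collapse onto one. Their formula keeps only the
diagonal overlaps of displaced number states \cite{irish}. It assumes that the
tunneling is much smaller than the field frequency, and it has no error
estimate.

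The model is now understood much better outside that limit. Its spectrum is
given by the zeros of transcendental functions \cite{braak}, and a superradiant
transition appears at large frequency ratio \cite{ashhab,hwang}. The biased
ground state has been treated variationally \cite{var}. Formal semiclassical
expressions for the unbiased tunnel splitting are known from the two-site
polaron \cite{holstein,akr} and from the theory of crossing diabatic potentials
\cite{bvk}. Rigorous work has established the asymptotic degeneracy at strong
coupling \cite{strong}, bounds on the energy and photon number across the
transition \cite{ufv}, and level counts near the barrier \cite{bl}. To our
knowledge, no rigorous result resolves the exponentially small energy scale
that governs the response to a bias uniformly in the frequency ratio.

Here we determine that scale and the whole response curve. The two-level shape
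of such a curve is familiar from weakly asymmetric double wells \cite{flea}.
The difficulty is uniformity, because the spin follows the oscillator
adiabatically at one end of the parameter range and is frozen at the other. We
treat both ends at once through a scalar Riccati equation, which has an
elementary approximate solution throughout the range.

The Hamiltonian is ($\hbar=1$, and $\Delta,\omega,\lambda>0$)
\begin{equation}
H=-\frac{\Delta}{2}\sigma_x+\frac{\varepsilon}{2}\sigma_z+\omega a^\dagger a
+\lambda(a+a^\dagger)\sigma_z .
\label{H}
\end{equation}
The bias $\varepsilon$ breaks the parity $\sigma_xe^{i\pi a^\dagger a}$. With
$\beta=\lambda^2/\omega^2$ and $F(y)=y/\sqrt{1+y^2}$, the ground-state formula
of Ref.~\cite{liu} for $\Delta\ll\omega$ is
\begin{equation}
\langle\sigma_z\rangle\approx-F\!\left(\frac{\varepsilon}{\Delta e^{-2\beta}}\right).
\label{old}
\end{equation}
We consider the superradiant side $4\lambda^2>\Delta\omega$ and define
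\begin{equation}
s=\frac{\Delta\omega}{4\lambda^2},\qquad M=\sqrt{1-s^2},\qquad
\nu=\beta s^2,\qquad N=\beta M^3 .
\end{equation}
Here $M$ is the mean-field polarization. The bias will be measured against
\begin{equation}
\delta_*=8\beta\omega M^{5/2}\left(\frac{s}{1+M}\right)^{M}
\frac{(\nu/e)^\nu}{\Gamma(1+\nu)}\,e^{-S},\qquad
S=2\beta\,(M-s^2\artanh M).
\label{dstar}
\end{equation}

Our main result, proved in Appendices A--E, is the following.
\emph{There is an absolute constant $N_0$ such that, for all $0<s<1$,
$N\ge N_0$ and $|\varepsilon|\le\omega/2$, the ground state of Eq.~(\ref{H})
satisfies}
\begin{equation}
\langle\sigma_z\rangle
=-\frac{M^2\varepsilon}{\sqrt{\delta_*^2+M^2\varepsilon^2}}\,
\bigl[1+O(1/N)\bigr].
\label{main}
\end{equation}
\emph{Moreover, there are numbers $\mu=M[1+O(1/N)]$ and
$\delta=\delta_*[1+O(1/N)]$, independent of $\varepsilon$, such that}
\begin{equation}
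\langle\sigma_z\rangle=-\mu F(\mu\varepsilon/\delta)\,\bigl[1+O(e^{-cN})\bigr]
\qquad\text{for }|\varepsilon|\le N\delta/\mu .
\label{exp}
\end{equation}
\emph{The gap between the two lowest levels at $\varepsilon=0$ is
$\delta[1+O(e^{-cN})]$. The constant $c>0$ and all implied constants are
absolute.}

Since the errors are relative, Eq.~(\ref{main}) also gives the zero-bias
susceptibility, $M^2/\delta_*$ to within a factor $1+O(1/N)$. The condition on
$N$ has a direct meaning. For $s\ll1$ it is $\beta\gg1$. Near the transition at
$\lambda_0=\sqrt{\Delta\omega}/2$ it is
$\lambda/\lambda_0-1\gg(\omega/\Delta)^{2/3}$, which excludes just the
finite-frequency critical window \cite{hwang}.

The ingredients of Eq.~(\ref{dstar}) have formal precedents. For $\nu\gg1$ it
reduces to a Born-Oppenheimer splitting of the kind obtained in
Refs.~\cite{holstein,akr}. Its Gamma-function factor corresponds to the
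nonadiabatic factor of Benderskii, Vetoshkin and Kats \cite{bvk}, with $\nu$ in
the role of the Massey parameter. What we add is a proof with one error bound
across all these regimes, and the controlled bias dependence in
Eqs.~(\ref{main}) and (\ref{exp}).

We can now say exactly when Eq.~(\ref{old}) is correct (see Appendix F). Along
any sequence of parameters with $N\to\infty$, its error tends to zero uniformly
in $|\varepsilon|\le\omega/2$ \emph{if and only if}
\begin{equation}
\left(\frac{\Delta}{\omega}\right)^2\frac{\ln\beta}{\beta}\longrightarrow0 .
\label{iff}
\end{equation}
The assumption $\Delta\ll\omega$ is therefore unnecessary at strong coupling.
On the other hand, Eq.~(\ref{old}) already fails at
$\Delta/\omega\sim\sqrt{\beta/\ln\beta}$, long before the transition at
$\Delta/\omega=4\beta$. At fixed $s$ its crossover scale is wrong by an
exponential factor. For example, $s=1/2$ gives $S\approx1.07\beta$ in place of
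$2\beta$.

The scaling invariance outlives the formula. Fix $\Delta$, $\omega$ and
$0<\varepsilon\le\omega/2$, and vary $\beta$. Let $\beta_c$ be a point where
$\delta_*=\sqrt2M\varepsilon$, and label values at this point by $c$. For
$N_c$ large and $|\tau|\le\sqrt{N_c}$, Appendix F gives
\begin{equation}
\frac{\langle\sigma_z\rangle}{M_c}
=-\frac{1+O\bigl((1+\tau^2)/N_c\bigr)}{\sqrt{1+2e^{-4\tau}}},\qquad
\tau=\gamma_c(\beta-\beta_c),\qquad \gamma=M+s^2\artanh M .
\label{collapse}
\end{equation}
The collapse and the fixed value $-1/\sqrt3$ found in Ref.~\cite{liu} are the
case $M_c=\gamma_c=1$. In general the step has height $M_c$ and steepness
$\gamma_c$. The steepness is not monotonic. It rises from $1$ at $s=0$ to about
$1.20$, reached where $M\artanh M=1$, and vanishes at the transition.

For comparison, the JC cusp of Ref.~\cite{liu} is governed by the same function
$F$, for an elementary reason. Take
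$H_{jc}=\frac\Delta2\sigma_z+\frac\varepsilon2\sigma_x+\omega a^\dagger a
+\lambda(a\sigma_++a^\dagger\sigma_-)$, in which the biased observable is
$\sigma_x$. At $\varepsilon=0$ and $\lambda_c=\sqrt{\omega\Delta}$, the
$n$-excitation block of $H_{jc}+\Delta/2$ has positive trace and determinant
$n(n-1)\omega^2$. The ground level is thus isolated and is spanned by
$|{\downarrow},0\rangle$ and
$\sqrt\omega|{\uparrow},0\rangle-\sqrt\Delta|{\downarrow},1\rangle$. Put
$\lambda=\lambda_c+\ell\varepsilon$. Degenerate perturbation theory gives
\begin{equation}
\lim_{\varepsilon\to0^+}\langle\sigma_x\rangle
=-\sqrt{\frac{\omega}{\omega+\Delta}}\;
F\!\left(\frac{\sqrt{1+\omega/\Delta}}{2|\ell|}\right).
\end{equation}
The cusp is therefore a smooth peak that collapses in the variable
$(\lambda-\lambda_c)/\varepsilon$. The two models differ in how the unbiased
gap closes: linearly in the JC model and exponentially in the Rabi model.

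Equation (\ref{main}) has no adjustable parameter. Its regime is the one
approached by trapped-ion simulations of the Rabi transition \cite{cai}, which
use $\Delta\gg\omega$. The plateau of $\langle\sigma_z\rangle$ measures $M$ and
the crossover bias measures $\delta_*/M$, provided that the ground state is
prepared with an energy resolution better than $\delta_*$.

In summary, we have proved a scaling law for the population inversion that is
uniform in $\Delta/\omega$, and have located the boundary of validity of the
earlier formula. We have not computed numerical values for $N_0$ or the error
constants. The region $N=O(1)$, biases above $\omega/2$ and the multimode
spin-boson model are not covered.

\section*{APPENDIX}

We set $\omega=1$, $q=\sqrt\beta$, $h=\varepsilon/2$ and $d=\Delta/2=2\beta s$,
and write energies as $-\beta-\eta$. Throughout, $N$ is large, $C$ and $c$ are
positive absolute constants, and $\E$ is any quantity that is $O(e^{-cN})$.
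Powers of $N$ are absorbed into $\E$. We use both $t\in[0,1]$ and
$x=\artanh t$. A prime means $\partial_t$, so $\partial_x=(1-t^2)\partial_t$.
We put $x_M=\artanh M$ and note that $x_M\le\sinh x_M=M/s$.

\medskip\noindent\textbf{A. Reduction to a Riccati equation}\medskip

In the Bargmann representation \cite{braak}, with $a^\dagger=-qt$ and
$a=-q^{-1}\partial_t$, the two spin components obey
\begin{equation}
-(1-t)u'+[\beta(1-t)+\eta+h]u=dv,\qquad
(1+t)v'+[\beta(1+t)+\eta-h]v=du .
\label{sys}
\end{equation}
Eigenvalues correspond exactly to solutions that are holomorphic at both
$t=\pm1$. Indeed, such solutions are entire and of exponential type, hence
normalizable. The exponents at $t=1$ are $0$ and $-\eta-h$. For
$\mathrm{Re}(\eta+h)>-1$ there is thus a unique solution holomorphic at $t=1$
with $u(1)=1$, and it is holomorphic in $(\eta,h)$. For this solution
$w=(1+t)v/(su)$ satisfies
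\begin{equation}
-\partial_xw=[2\eta-1+(1+2h)t]\,w+2\beta(1-t^2)(w-1)-2\nu w^2,\qquad
w|_{t=1}=\frac{\eta+h}{\nu}.
\label{ric}
\end{equation}
The system is invariant under $(u,v,t,h)\to(v,u,-t,-h)$. The eigenvalue
condition is therefore
\begin{equation}
s^2\,w(0;h)\,w(0;-h)=1,
\label{match}
\end{equation}
with denominators cleared if $w$ has a pole at $0$. Comparison arguments for a
related Riccati equation were used for exceptional levels in Ref.~\cite{bl}.

By the Perron-Frobenius theorem the ground state is simple and positive in the
position representation, and it has even parity at $h=0$. The Bargmann kernel
is positive on the real axis. So at $h=0$ the ground state has $0<w<\infty$ on
$[0,1]$ and $w(0)=1/s$. These properties characterize it. If two such solutions
had $\eta>\tilde\eta$, then $w>\tilde w$ at $t=1$. At their last crossing we
would have $\partial_x(w-\tilde w)=-2(\eta-\tilde\eta)w<0$, which is
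impossible.

\medskip\noindent\textbf{B. The solution confined to one well}\medskip

Let $h=0$ and
\[
\bar\eta=\nu+\frac{1-M}{2},\qquad \bar w=1+\frac1{2\beta(M+t)},\qquad
\theta=2(\eta-\bar\eta).
\]
Substituting $w=\bar w+\xi$ in Eq.~(\ref{ric}) gives exactly
\begin{gather}
-\partial_x\xi=X(t,\xi):=\theta\bar w-p+(\theta+\bar P)\xi-2\nu\xi^2,\qquad
\xi|_{t=1}=\frac{\theta}{2\nu},\\
p=\frac{1-t^2}{\beta(M+t)^2},\qquad
\bar P=2\beta(M^2-t^2)+t-M-\frac{2s^2}{M+t}.\nonumber
\end{gather}
In particular $X(1,\xi)=(\theta-2\nu\xi)(\bar w(1)+\xi)$.

Follow the continuous angle $\arctan\xi$ as $t$ decreases from $1$. It can
cross odd multiples of $\pi/2$ only downwards. For $\theta=1/(\beta M^2)$ it
starts positive and stays positive, because $X(t,0)>0$. For $\theta=0$,
expansion at $t=1$ gives $\xi'(1)>0$. The angle then becomes negative and stays
negative, because $X(t,0)<0$ for $t<1$. By continuity there is a
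$\theta_0\in(0,1/(\beta M^2))$ for which the angle vanishes at $t=0$. The
corresponding solution $\xi_0$ is finite on $[0,1]$, and $\xi_0(0)=0$.

We claim that $|\xi_0|\le b:=4/(\beta^2M^4)$. On $[0,M/2]$ we have
\[
\theta_0+\bar P\ge\beta M^2,\qquad |\theta_0\bar w-p|\le\frac{2}{\beta M^2},
\qquad 2\nu b^2\le\frac{32}{N^2\beta M^2},
\]
so $\pm X(t,\pm b)>0$ there. On $[M/2,1]$ we have $b\bar P'\le-b\beta M=-4/N$
and $|\theta_0\bar w'-p'|\le2/N$, so $\pm X(t,\pm b)$ is strictly decreasing.

Suppose that $\pm\xi_0>b$ on a maximal interval with ends $t_1<t_2$. The
differential equation at $t_1$ gives $\pm X(t_1,\pm b)\le0$, and hence
$\pm X(t_2,\pm b)<0$. If $t_2<1$, the equation at $t_2$ gives the opposite
inequality. If $t_2=1$, the sign must be $+$ and $\theta_0\ge2\nu b$, so
$X(1,b)\ge0$. Both cases are contradictory, which proves the claim.

Put $\eta_0=\bar\eta+\theta_0/2$, $w_0=\bar w+\xi_0$ and
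$P=\theta_0+\bar P-4\nu\xi_0$. Since $\theta_0=2\nu\xi_0(1)\le2\nu b$, we have
\begin{equation}
\eta_0=\bar\eta+O(M/N),\qquad w_0=1+O(M^2/N),\qquad
|P-\bar P|\le\frac{24s^2}{NM}.
\label{ref}
\end{equation}

\medskip\noindent\textbf{C. The tunneling integral}\medskip

Define
\[
\Psi(x)=\exp\int_0^xP\,dx,\qquad I=\int_0^\infty w_0\Psi\,dx,\qquad
\mu=\frac1I\int_0^\infty t\,w_0\Psi\,dx,\qquad \delta_0=\frac{M^2}{sI}.
\]
We will show that
\begin{equation}
\mu=M[1+O(1/N)],\qquad \delta_0=\delta_*[1+O(1/N)].
\label{consts}
\end{equation}

The function $f=2\beta t-2\nu x$ has $\partial_xf=2\beta(M^2-t^2)$. It is
concave in $x$ and attains its maximum $S$ at $x_M$. Put $Y=S-f$ and
$Z=\int_0^\infty e^f dx$, and let $\av{\cdot}$ denote the average with weight
$e^f/Z$. Then
\begin{equation}
Y\ge N\frac{(t-M)^2}{M^2},\qquad \frac{s^2x}{M}\le2+\frac YN,\qquad
\av{e^{Y/2}}\le2,\qquad \frac1Z\le\frac{Cs^2N}{M}e^{-S}.
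\label{facts}
\end{equation}
The first bound follows by integrating $\partial_xf$, and it implies $S\ge N$.
The second follows from the first and from $s^2(x-x_M)=Y/(2\beta)+t-M$. The
third follows from the convexity inequality $Y(x)/2\ge Y((x+x_M)/2)$. For the
fourth, use $|\partial_xf|\le8\nu M^2$. This holds on $[x_M,\infty)$ if
$M\ge1/2$, and on $[x_M,x_M+M]$ otherwise.

For smooth $g(t)$, integration by parts gives
\begin{equation}
2\beta\av{(M^2-t^2)g}=-\av{(1-t^2)g'}-g(0)/Z .
\label{ibp}
\end{equation}
The choice $g=1$ gives $\av{1-t^2}\le s^2$. The choice $g=1/(M+t)$ gives
\[
2\beta\av{M-t}=\av{(1-t^2)/(M+t)^2}-1/(MZ).
\]
To evaluate the right side, write
\[
\frac{1-t^2}{(M+t)^2}=\frac{s^2}{4M^2}+(M^2-t^2)g,\qquad
g=\frac1{(M+t)^2}+\frac{s^2(3M+t)}{4M^2(M+t)^3}.
\]
Here $|g(0)|\le C/M^4$ and $|g'|\le C/M^5$. A third use of Eq.~(\ref{ibp})
yields
\begin{equation}
\av t=M-\frac{s^2}{8\beta M^2}\,[1+O(1/N)].
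\label{mean}
\end{equation}

Now vary $\beta$ at fixed $\nu$. Then $\partial_\beta\ln Z=2\av t$,
$\partial_\beta S=2M$ and $\partial_\beta M=s^2/(2\beta M)$. By
Eq.~(\ref{mean}),
\[
\partial_\beta\ln\bigl(\sqrt M\,Ze^{-S}\bigr)
=O\bigl(\partial_\beta M/(\beta M^4)\bigr).
\]
Since $N$ increases along this path, we may integrate from $\beta$ to $\infty$.
The right side contributes $O(1/N)$. As $\beta\to\infty$,
\[
Z=\int_0^1\frac{e^{2\beta t}(1-t)^{\nu-1}}{(1+t)^{\nu+1}}\,dt
\sim\frac{e^{2\beta}\,\Gamma(\nu)}{2(4\beta)^{\nu}},\qquad
S=2\beta-\nu-\nu\ln\frac{4\beta}{\nu}+o(1).
\]
Consequently, uniformly in $\nu$,
\begin{equation}
Z=\frac{\Gamma(\nu)(e/\nu)^\nu e^{S}}{2\sqrt M}\,[1+O(1/N)].
\label{Z}
\end{equation}

Integrating $\bar P$ by partial fractions, we find
\[
\Psi=e^{f+\Lambda}\frac{M^2}{(M+t)^2}\exp\int_0^x(P-\bar P)\,dx,\qquad
\Lambda=Mx-\ln\cosh x .
\]
Since $\partial_x\Lambda=M-t$, we have
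$0\le\Lambda(x_M)-\Lambda(x)\le Y/(2\beta M)\le Y/N$. Also
$e^{\Lambda(x_M)}=se^{Mx_M}\in[1,2]$. With Eqs.~(\ref{ref}) and (\ref{facts})
this gives
\[
w_0\Psi=\tfrac14se^{Mx_M}e^f
\left[1-\frac{t-M}{M}+O\!\left(\frac{e^{Y/4}}{N}\right)\right].
\]
Integrate this against $1$ and against $(t-M)/M$, using Eqs.~(\ref{facts}) and
(\ref{mean}). We obtain $I=\frac14se^{Mx_M}Z[1+O(1/N)]$ and
$\mu=M[1+O(1/N)]$. Since $e^{-x_M}=s/(1+M)$, Eq.~(\ref{Z}) completes the proof
of Eq.~(\ref{consts}). The same formulas show that $\Psi/e^f$ lies between two
positive absolute constants on $[0,x_M]$, and that
\begin{equation}
\delta_0\le CsMNe^{-S},\qquad \delta_0x_M\le C(M^2/s)Ne^{-S}.
\label{small}
\end{equation}

\medskip\noindent\textbf{D. Quantization condition around the parity-breaking point}\medskip

We construct real constants $\eta_*=\bar\eta+O(M/N)$, $\mu=M[1+O(1/N)]$ and
$\delta=\delta_*[1+O(1/N)]$ with the following property. In the variables
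$z=2(\eta-\eta_*)/\delta$ and $y=2\mu h/\delta$, the eigenvalue condition for
$|z|,|y|\le4N$ is
\begin{equation}
\mathcal D(z,y)=z^2-y^2-1+\E=0 .
\label{quant}
\end{equation}
The function $\mathcal D$ is holomorphic on this complex domain, even in $y$,
and real at real points.

\emph{The case $s\ge e^{-3S/4}$.} Allow complex parameters with
$|\eta-\eta_0|\le4N\delta_0$ and $|h|\le4N\delta_0/M$. The difference
$\zeta=w-w_0$ obeys
\begin{equation}
-\partial_x\zeta=J(w_0+\zeta)+P\zeta-2\nu\zeta^2,\qquad
J=2(\eta-\eta_0+ht),\qquad \zeta|_{t=1}=\frac{J(1)}{2\nu}.
\label{zeta}
\end{equation}
We have $|J|\le\rho(M+t)$ with $\rho=8N\delta_0/M$. By Eq.~(\ref{small}),
$\rho/s^2=\E$. With $A_0=NM^2/s$, Eq.~(\ref{consts}) gives
\[
\rho\int_0^\infty(M+t)w_0\Psi\,dx\le CA_0 .
\]

Consider first $t\ge M$, where
$-\bar P\ge\beta(t^2-M^2)+2s^2/(M+t)$. Treating $t\le2M$ and $t\ge2M$
separately and using Eq.~(\ref{ref}), we get $-P\ge s^2(M+t)/(5M^2)$. Let
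$r=20\rho M^2/s^2$. Then $r=\E$, $2\nu r^2=\rho M\E$, and $|\zeta|<r$ at
$t=1$. Whenever $|\zeta|=r$,
\[
-\partial_x|\zeta|\le2\rho(M+t)-4\rho(M+t)+\rho M\E<0 .
\]
Hence $|\zeta|\le r$ for all $x\ge x_M$. Multiplying Eq.~(\ref{zeta}) by $\Psi$
and integrating gives
\[
(\Psi\zeta)(x_M)=\int_{x_M}^\infty Jw_0\Psi\,dx+A_0\E .
\]

On $[0,x_M]$ we allow for poles by writing $\zeta=V/U$, where
\[
-\partial_x(\Psi V)=Jw_0\Psi U,\qquad -\partial_xU=2\nu V-JU,\qquad
U(x_M)=1,\quad V(x_M)=\zeta(x_M).
\]
Note that $\int_0^{x_M}|J|\,dx\le2\rho Mx_M=\E$ and $A_0\nu x_M\le N^2$.
Suppose that $|\Psi V|\le C_1A_0$ on $[x,x_M]$, for a sufficiently large
absolute constant $C_1$. The second equation then gives
\begin{equation}
U(x)=1+2\nu\int_x^{x_M}V\,dx+\E,\qquad |U(x)-1|\le\E+CN^2e^{-f(x)}.
\label{U}
\end{equation}
Insert this in the first equation. Replacing $U$ by $1$ costs at most
$A_0\E+CN^2\rho Mx_M$, which is $A_0\E$ by Eq.~(\ref{small}). Thus
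\[
\Psi V=\int_x^\infty Jw_0\Psi\,dx+A_0\E .
\]
This improves the supposed bound, which therefore holds down to $x=0$ by
continuity.

Let $x_1=\artanh(M/2)$. Then $f(x_1)\ge11N/12$ and $Y(x_1)\ge N/4$. By
Eq.~(\ref{small}),
$\int_0^{x_1}|J|w_0\Psi\,dx\le C\rho Mx_Me^{f(x_1)}=A_0\E$. On $[0,x_1]$ we
therefore have
\[
\Psi V=A+A_0\E,\qquad A=2I(\eta-\eta_0+\mu h).
\]
The interval $[x_1,x_M]$ contributes only $CN^2e^{-f(x_1)}=\E$ to
Eq.~(\ref{U}). Hence $U(0)=1+KA+\E$, where $K=2\nu\int_0^{x_1}dx/\Psi$.

On $[0,x_1]$ we have $P\ge\beta M^2$ and $P=2\beta M^2[1+O(t^2/M^2+1/N)]$. Use
$j=\ln\Psi$ as the integration variable. Then $t/M\le j/N$, and the upper limit
is at least $N/2$. It follows that $K=(s^2/M^2)[1+O(1/N)]$.

Label the values at $t=0$ for bias $\pm h$ by $\pm$, and put
$\alpha_\pm=2(\eta-\eta_0\pm\mu h)/\delta_0=O(N)$. We have shown that
\[
U_\pm=1+k\alpha_\pm+\E,\qquad sV_\pm=M^2(\alpha_\pm+\E),\qquad
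k=KM^2/s=s[1+O(1/N)].
\]
Write $w_0$ for $w_0(0)$. Condition (\ref{match}) says that the following
holomorphic function, which is even in $h$, vanishes:
\[
\frac{s^2(w_0U_++V_+)(w_0U_-+V_-)-U_+U_-}{M^2}
=c_2\alpha_+\alpha_-+c_1(\alpha_++\alpha_-)-c_0+\E .
\]
By Eq.~(\ref{ref}) the coefficients are
\begin{align*}
c_0&=(1-s^2w_0^2)/M^2=1+O(1/N),\\
c_1&=sw_0-c_0k=O(1/N),\\
c_2&=M^2+2sw_0k-c_0k^2=1+O(1/N).
\end{align*}
Completing the product and dividing by a constant gives Eq.~(\ref{quant}), with
$\eta_*=\eta_0-c_1\delta_0/(2c_2)$ and
$\delta=\delta_0(c_0/c_2+c_1^2/c_2^2)^{1/2}$.

\emph{The case $s<e^{-3S/4}$.} Now $M\ge1/2$, so $\beta\le8N$. Also
$S\ge2\beta-4\beta s\ge2\beta-1$, and so $d\le C\beta e^{-3\beta/2}$. At $d=0$
the operator $H+\beta$ has the levels $n\pm h$, with displaced number states as
eigenvectors. For $|\eta|,|h|\le Cd$, the Neumann series gives the Schur
complement of $H+\beta+\eta$ on the two displaced vacua as
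\[
\eta-\eta_*+h\sigma_z-de^{-2\beta}\sigma_x+O(d^3),\qquad
\eta_*=d^2e^{-4\beta}\sum_{n\ge1}\frac{(4\beta)^n}{n\,n!}\le d^2 .
\]
Take $\mu=1$ and $\delta=2de^{-2\beta}$. Then $d^3=\delta\E$, and the
determinant divided by $\delta^2/4$ has the form (\ref{quant}). It is even in
$h$ by parity. Since $s=\E$, the quantities $\eta_*$, $\bar\eta$, $1-M$ and
$\delta/\delta_*-1$ are all $\E$, as required.

\medskip\noindent\textbf{E. The population inversion}\medskip

Let $|\mathrm{Re}\,y|\le2N$ and $|\mathrm{Im}\,y|\le1/2$, so that
$\mathrm{Re}(1+y^2)\ge3/4$. By Rouch\'e's theorem, Eq.~(\ref{quant}) has
exactly two roots in $|z|<4N$, namely
\[
z_\pm(y)=\pm\sqrt{1+y^2}+R_\pm(y),\qquad R_\pm=\E .
\]
They are simple, holomorphic and even in $y$, and real for real $y$.

The root $z_+$ is the ground state. In the second case of Appendix D this
follows from the min-max principle, since all other levels lie above
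$-\beta+1/2$. In the first case take $h=0$. Then $z_+$ has $\eta>\eta_0$, so
$J$ is a positive constant. As $t$ decreases, the solution of Eq.~(\ref{zeta})
can reach neither $0$ nor $+\infty$. Thus $0<w<\infty$ and $w(0)=1/s$, which
identifies the ground state by Appendix A. Continuity extends the
identification to real $|y|\le2N$.

The root $z_-$ is then the next level, and the gap at $h=0$ is $\delta(1+\E)$.
From now on $\eta(h)$ refers to the ground state. By the Hellmann-Feynman
theorem, $m:=-\langle\sigma_z\rangle=\partial_h\eta=\mu\,\partial_yz_+$.
Cauchy's estimates and evenness give $|\partial_yR_+|\le\E\min(1,|y|)$ for real
$|y|\le N$. Hence $m=\mu F(y)(1+\E)$, which is Eq.~(\ref{exp}). Since
$0<\partial\ln F/\partial\ln y\le1$, Eq.~(\ref{main}) follows in the same
range.

By parity it remains to treat $h_1\le h\le1/4$, where $h_1=N\delta/(2\mu)=\E$.
In this range $F(M\varepsilon/\delta_*)=1+O(N^{-2})$, so we must show that
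$m=M[1+O(1/N)]$. The function $\eta(h)$ is convex, and we already know that
$m(h_1)=M[1+O(1/N)]$ and $\eta(h_1)=\bar\eta+O(M/N)$. Therefore
\[
m(h)\ge M(1-C/N),\qquad \eta(1/4)\ge\bar\eta+M/4-CM/N .
\]
For the upper bound, direct multiplication shows that at $h=1/2$
\[
H+\beta+\nu+\tfrac12=B^\dagger B,\qquad
B=\begin{pmatrix}a^\dagger+q&-\sqrt\nu\\ \sqrt\nu&a-q\end{pmatrix}.
\]
This factorization is a form of the known hidden symmetry at
$\varepsilon=\omega$ \cite{hidden}. It gives
$\eta(1/2)\le\nu+1/2=\bar\eta+M/2$. By convexity,
\[
m(h)\le4[\eta(1/2)-\eta(1/4)]\le M(1+C/N),
\]
which completes the proof of Eq.~(\ref{main}).

\medskip\noindent\textbf{F. Consequences for the scaling variables}\medskip

Equation (\ref{dstar}) can be rewritten as
\[
Q:=\frac{\delta_*}{\Delta e^{-2\beta}}
=\frac{2M^{5/2}s^{M-1}}{(1+M)^M}\cdot
\frac{[\beta(1+M)^2]^\nu}{\Gamma(1+\nu)}\,
\exp\left(\nu\,\frac{1-M}{1+M}\right).
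\]
The first factor tends to $1$ as $s\to0$. Let $N\to\infty$, so that
$\beta\to\infty$. Since $\nu=\Delta^2/(16\beta)$, condition (\ref{iff}) means
$\nu\ln\beta\to0$. It implies $M\to1$ and $Q\to1$, and then Eqs.~(\ref{old})
and (\ref{main}) agree uniformly.

Conversely, agreement at $\varepsilon=1/2$ forces $M\to1$. Agreement at
$\varepsilon=\Delta e^{-2\beta}$ then forces $Q\to1$. If $\nu\ge1$ along a
subsequence, the bound $\Gamma(1+\nu)\le\nu^\nu$ gives
$Q\ge[1+o(1)]s^{-2}\to\infty$. So eventually $\nu<1$. In that case
$\ln Q=\nu[\ln\beta+O(1)]+o(1)$, and $\nu\ln\beta\to0$ follows.

To obtain Eq.~(\ref{collapse}), vary $\beta$ at fixed $\Delta$. Then
\[
\frac{dS}{d\beta}=2\gamma,\qquad
\frac{dM}{d\beta}=\frac{s^2}{\beta M},\qquad
\frac{d\gamma}{d\beta}=2(1-Mx_M)\frac{dM}{d\beta},\qquad
\frac{d\nu}{d\beta}=-\frac\nu\beta .
\]
Here $M\le\gamma\le2M$, and the derivatives of $M$ and $\gamma$ are $O(M^2/N)$.
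The digamma function satisfies $0<\psi(1+\nu)-\ln\nu<1/\nu$. Each factor of
$\delta_*$ other than $e^{-S}$ therefore has logarithmic derivative $O(M/N)$,
and
\[
\frac{d}{d\beta}\ln\frac{M}{\delta_*}=2\gamma+O(M/N).
\]
For $|\tau|\le\sqrt{N_c}$, the relative changes of $\beta$, $M$ and $N$ are
$O(|\tau|/N_c)$. Integration gives
\[
\ln\frac{M\varepsilon}{\delta_*}
=-\tfrac12\ln2+2\tau+O\!\left(\frac{|\tau|+\tau^2}{N_c}\right).
\]
Substitution in Eq.~(\ref{main}) yields Eq.~(\ref{collapse}).

\end{document}
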